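\documentclass[12pt]{article}
\usepackage[letterpaper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\F}{\mathbb{F}}
\title{Error-Correcting Molecular Encodings with Optimal Weight and Parallelism at Nearly One Qubit per Mode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fermion-to-qubit mapping for chemistry should use few qubits, protect against errors with small checks, and give Hamiltonian terms that are short and can run in parallel. We show that these goals can be met together. For every fixed $\varepsilon>0$ and every $d$ up to a constant times $\sqrt N$, we encode $N$ modes in at most $(1+\varepsilon)N$ qubits with code distance at least $d$ and checks of constant weight. Every one- and two-body term has Pauli weight $O(d+\log N)$, and a molecular Hamiltonian splits into $O(N^3(d+\log N))$ layers of terms with disjoint supports. We prove that both bounds are optimal up to constants among distance-$d$ encodings on $O(N)$ qubits. The construction concatenates a modified hypergraph product code with a Generalized Superfast Encoding (GSE) on an expander graph. We also show that a recently proposed multi-edge ring GSE, intended to reach any odd distance, has distance at most four. The results are asymptotic and the constants are large.
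\end{abstract}

\section{Introduction}

A second-quantized simulation begins by replacing fermionic operators with Pauli strings. For $N$ modes, the Jordan--Wigner (JW) mapping gives strings of weight up to $N$. Tree mappings reduce this to $O(\log N)$ \cite{BK,JKMN}, but they offer no error protection and their strings overlap near the root. The Generalized Superfast Encoding (GSE) spends additional qubits to obtain stabilizers. Its authors asked whether it can correct more than one error, and whether error correction can coexist with weight logarithmic in the degree of the interaction graph \cite{GSE}.

Brown, Hardikar, Heitritter and Setia \cite{Brown} showed that the GSE can be competitive for molecules. On a complete graph they obtain lower weight and depth than JW, using $\Theta(N^2)$ qubits. They also propose a ring with $d$ parallel edges, which uses $dN$ qubits and is intended to have distance $d$. Later work gives an even-$d$ ring, whose distance is reported for two instances \cite{BH}, and searches for small molecular codes by computer \cite{HBH}. Arbitrary distance with bounded checks is known for lattice models, at $\Theta(d^2)$ qubits per mode and with long strings between distant modes \cite{LM,Algaba,Wei}. Fermionic low-density parity-check (LDPC) codes have been built for hardware with native fermions \cite{Xu,Mudassar}. Other methods lower the depth by changing the JW order during the circuit \cite{Maskara,Constantinides} or by adding auxiliary modes \cite{Irmejs}, without aiming at large distance.

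In this paper we construct one encoding that has $(1+\varepsilon)N$ qubits, distance $d$, bounded checks, term weight $O(d+\log N)$, and the optimal order of parallelism. To our knowledge, no earlier encoding achieves even the first four of these together at $d\approx\log N$. At that distance the weight has the same order as for an unprotected tree mapping. This answers both questions of Ref.~\cite{GSE} for dense interaction graphs, by a GSE concatenated with an outer code.

Several ingredients come from earlier work. Placing a fermionic code on top of a local encoding follows Wei et al.\ \cite{Wei}. Auxiliary vertices in the simulation graph come from Chien and Whitfield \cite{Chien}, and scheduling by disjoint paths from Bringewatt and Davoudi \cite{BD}. Williamson and Yoder use expansion to preserve distance in code surgery \cite{WY}. The new steps are an outer code whose logical Majoranas are single physical Majoranas with short tails, the proof that its distance survives the inner encoding, and a schedule that loses no logarithmic factor.

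\section{The molecular Hamiltonian and its encodings}\label{sec:ham}

For $M$ real spatial orbitals and $N=2M$ modes, the Hamiltonian is
\begin{equation}\label{eq:ham}
\mathcal H=\sum_{\sigma}\sum_{ij}h_{ij}\,a^\dagger_{\sigma i}a_{\sigma j}
+\sum_{\sigma\sigma'}\sum_{ijkl}V_{ijkl}\,a^\dagger_{\sigma i}a_{\sigma j}a^\dagger_{\sigma'k}a_{\sigma'l},
\end{equation}
where $V_{ijkl}=V_{jikl}=V_{klij}$. Write $a_t=(\gamma_t+i\gamma'_t)/2$. Then $\mathcal H$ is a constant plus a combination of Majorana monomials of degree two and four, which we call \emph{terms}. The \emph{load} $D$ of a set of terms is the largest number that involve any one mode. For Eq.~\eqref{eq:ham}, $D=O(N^3)$.

The vertex and edge operators are $B_t=-i\gamma_t\gamma'_t$ and $A_{tu}=-i\gamma_t\gamma_u$. The JW mapping is $\gamma_t=Z_1\cdots Z_{t-1}X_t$ and $\gamma'_t=Z_1\cdots Z_{t-1}Y_t$. It gives
\begin{equation}\label{eq:bond}
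Z_t=B_t,\qquad X_tX_{t+1}=-i\gamma'_t\gamma_{t+1}\propto B_tA_{t,t+1}.
\end{equation}
We call $X_tX_{t+1}$ a \emph{bond}.

An \emph{encoding} of $N$ modes is a stabilizer code whose code space is identified with a fixed-parity sector of at least $N$ modes. Each even monomial must act, up to a phase, as a Pauli operator that commutes with the stabilizers. Any such Pauli operator is a \emph{representative} of the monomial. Spare modes are spectators, and one of them can absorb the parity of the physical state.

The \emph{distance} is the least weight of a Pauli operator that commutes with the stabilizers and is not a scalar on the code space. A family is \emph{LDPC} if its stabilizer groups are generated by checks of bounded weight, with each qubit in a bounded number of checks. A \emph{layer} is a set of terms together with representatives whose supports are pairwise disjoint.

We use the following properties of the GSE \cite[main text and App.~A]{GSE}. Let $G$ be a connected graph with even degrees, possibly with double edges, and with one mode per vertex. Vertex $v$ holds $\deg(v)/2$ qubits, so there are as many qubits as edges. The operator $B_v$ has a representative on the qubits of $v$. For each edge $uv$, the operator $A_{uv}$ has a representative on the qubits of $u$ and $v$. The product of these around a cycle is, up to a fixed phase, a \emph{loop operator}. The loop operators of any family that spans the cycle space over $\F_2$ generate the stabilizer group, and the code space is the even-parity sector. Every Pauli operator that commutes with the loop operators acts as an even monomial, up to a phase.

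\section{Techniques}

We first show why parallel edges on a ring do not give a growing distance. We then build the three parts of our encoding: an expander that carries the strings, an outer code that supplies the distance, and the graph that joins them.

\subsection{The limit of multi-edges on a ring}

The ring of Ref.~\cite{Brown} has $2\ell+1$ qubits per mode, indexed modulo $2\ell+1$. Let $\mathsf y_c$ act as $Z$ on qubits $c,\dots,c+\ell-1$ and as $Y$ on qubit $c+\ell$. Let $\mathsf x_c$ be the same string with $X$ in place of $Y$. The edge operators are $A^c_{i,i+1}=(\mathsf y_c)_i(\mathsf x_c)_{i+1}$. The stated distance is $2\ell+1$.

\begin{proposition}\label{prop:ring}
For every $\ell\ge1$ and every ring of at least three modes, this code has distance at most $4$.
\end{proposition}

\begin{proof}
On the pair of qubits $(0,\ell)$, the local strings are as follows.
\[
\begin{array}{c|cccc}
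 & c=0 & 1\le c\le\ell & c=\ell+1 & \ell+2\le c\le2\ell\\\hline
\mathsf y_c & ZY & IZ & YI & ZI\\
\mathsf x_c & ZX & IZ & XI & ZI
\end{array}
\]
Thus $Y_0X_\ell$ anticommutes with every $\mathsf x_c$, and it commutes with $\mathsf y_c$ exactly when $c\in\{0,\ell+1\}$. The same holds for $X_0Y_\ell$ with $\mathsf x$ and $\mathsf y$ exchanged. The weight-four operator
\[
E=(Y_0X_\ell)_i\,(X_0Y_\ell)_{i+1}
\]
therefore anticommutes with exactly those edge operators that leave the set $\{i,i+1\}$. A cycle contains an even number of such edges, so $E$ commutes with all stabilizers. It is not a scalar on the code space, because it anticommutes with the logical operator $A_{i+1,i+2}$.
\end{proof}

The proposition concerns only the odd family. We make no claim about the even family of Ref.~\cite{BH}.

\subsection{A hub graph with short loops}

Short strings require a graph of small diameter, and bounded checks require a cycle space spanned by short cycles. Expanders with the second property are known; see, for example, Ref.~\cite{ALSY}. We derive a convenient family from classical results.

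\begin{lemma}\label{lem:hub}
There are absolute constants $c_0$ and $0<\lambda\le1$ with the following property. For every integer $R\ge1$ there is a connected $12$-regular graph $W$ on $V$ vertices, with $R\le V\le c_0R$, such that
\begin{itemize}
\item[(a)] every set $U$ of at most $V/2$ vertices has at least $\lambda|U|$ neighbors outside $U$;
\item[(b)] the cycle space of $W$ is spanned by cycles of length at most $12$.
\end{itemize}
\end{lemma}

\begin{proof}
For an odd prime $p$, take the Cayley graph of $\mathrm{SL}_3(\F_p)$ with the twelve elementary matrices $e_{ij}^{\pm1}$ as generators. These graphs satisfy (a) with a common $\lambda$, by property (T) of $\mathrm{SL}_3(\mathbb Z)$ \cite[Ch.~3]{Lubotzky}.

The group $\mathrm{SL}_3(\mathbb Z)$ has a presentation on the $e_{ij}$ with relations $[e_{ij},e_{kl}]=1$ for $j\ne k$ and $i\ne l$, $[e_{ij},e_{jk}]=e_{ik}$ for distinct $i,j,k$, and $(e_{12}e_{21}^{-1}e_{12})^4=1$ \cite[Cor.~10.3]{Milnor}. Every relator has length at most $12$. Attach a disk along each relator at each vertex of $W$. The result is the cover of the presentation complex whose fundamental group is the kernel of reduction modulo $p$. That kernel has abelianization $(\mathbb Z/p)^8$ \cite{LS}. Since $p$ is odd, the first homology over $\F_2$ vanishes. The relator walks therefore span the cycle space, which gives (b).

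Finally, $V=p^3(p^2-1)(p^3-1)$ lies between $p^8/2$ and $p^8$. By Bertrand's postulate, consecutive sizes differ by a factor of at most $2^9$. The smallest size is $5616$, so $c_0=5616$ suffices.
\end{proof}

We call $W$ the \emph{hub}. We will need it to keep short paths after a set $F$ of its vertices has been used. Such robustness is a familiar property of expanders \cite{Upfal}, and we prove the form we need. Set
\[
\tau=\lceil1/\log_2(1+\lambda/2)\rceil,\qquad \rho=2\tau\lceil\log_2V\rceil .
\]
A vertex outside $F$ is \emph{good} if its radius-$\rho$ ball in $W-F$ has more than $V/2$ vertices. All other vertices, including those of $F$, are \emph{bad}. Two good vertices are joined in $W-F$ by a path of length at most $2\rho$. A bad vertex stays bad when $F$ grows.

\begin{lemma}\label{lem:robust}
At most $8|F|/\lambda$ vertices are bad.
\end{lemma}

\begin{proof}
Put $b=\max(1,2|F|/\lambda)$. If $b>V/4$, then $V<8|F|/\lambda$ and we are done. So assume $b\le V/4$, and take all neighborhoods in $W-F$.

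A set $U$ in $W-F$ with $b\le|U|\le V/2$ has at least $\lambda|U|-|F|\ge\lambda|U|/2$ outside neighbors in $W-F$. Hence, within $\tau$ steps, any set of size at least $b$ either doubles or exceeds $V/2$. In both cases it reaches size at least $2b$.

Suppose there is a set of at least $b$ bad vertices outside $F$. Its $\tau$-neighborhood has size at least $2b$. Split the set into two nearly equal halves. One half has a $\tau$-neighborhood of size at least $b$, and so a $2\tau$-neighborhood of size at least $2b$. After at most $\lceil\log_2V\rceil$ such halvings, we reach one bad vertex whose ball of radius $\rho/2$ has size at least $b$. Another $\lceil\log_2V\rceil$ doublings take this ball past $V/2$, a contradiction. Thus fewer than $b$ bad vertices lie outside $F$, and the bound follows.
\end{proof}

\subsection{An outer code that respects Jordan--Wigner strings}

We start from good classical LDPC codes \cite{Gallager}. For every $\eta\in(0,1)$ there are constants $\Delta$, $K_0$ and $\delta\in(0,1]$ such that each $K\ge K_0$ admits a binary $r\times(K+r)$ matrix $H=[H_S\,|\,H_P]$ with these properties:
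\begin{itemize}
\item $r\le\eta K$, and $H_P$ is an invertible $r\times r$ matrix;
\item each row and each column has at most $\Delta$ ones;
\item every nonzero vector of $\ker H$ has weight at least $\delta K$.
\end{itemize}
To obtain this form from a high-rate Gallager code, delete dependent rows, reorder the columns, and delete surplus information columns.

Define $\partial:\F_2^K\to\F_2^K$ by $(\partial u)_k=u_k+u_{k+1}$ for $k<K$ and $(\partial u)_K=0$. Put
\begin{equation}
\hat H=[H_S\partial\,|\,H_P].
\end{equation}
This matrix has rank $r$ and at most $2\Delta$ ones in each row and column. If $(u,v)\in\ker\hat H$ is nonzero, then either $(\partial u,v)$ is a nonzero vector of $\ker H$, or $u$ is the all-ones vector $\mathbf 1$. Hence nonzero vectors of $\ker\hat H$ have weight at least $\delta K/2$. With $Q=H_P^{-1}H_S$, the two kernels have bases
\[
c_j=(e_j,Qe_j)\in\ker H,\qquad f_k=(e_k,Q\partial e_k)\in\ker\hat H,\qquad 1\le j,k\le K.
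\]

A \emph{block} is the hypergraph product \cite{TZ} of $H$ and $\hat H$. It has a grid of qubits $(j,k)$ with $1\le j,k\le K+r$, and further qubits $[g,h]$ with $1\le g,h\le r$. Its checks are
\begin{equation}
S^X_{jh}=\prod_{k:\,\hat H_{hk}=1}X_{(j,k)}\prod_{g:\,H_{gj}=1}X_{[g,h]},\qquad
S^Z_{gk}=\prod_{j:\,H_{gj}=1}Z_{(j,k)}\prod_{h:\,\hat H_{hk}=1}Z_{[g,h]}.
\end{equation}
They commute, and they are independent because $H$ and $\hat H$ have full row rank. The block thus encodes $(K+r)^2+r^2-2r(K+r)=K^2$ qubits.

For $j,k\le K$, let $\bar X_{jk}$ apply $X$ along $c_j$ in column $k$, and let $\bar Z_{jk}$ apply $Z$ along $f_k$ in row $j$. These operators commute with the checks, and $\bar X_{jk}$ anticommutes with $\bar Z_{j'k'}$ exactly when $(j,k)=(j',k')$. They form the usual row-and-column logical basis \cite{QWV}.

We call the grid qubits with $j,k\le K$ \emph{data} and all other qubits \emph{ancillas}. Take several blocks, with $N'$ data qubits in total. Order the data block by block, row by row, and left to right. After them, append one qubit for each hub vertex, fixed by a check $Z$. These checks and those of the blocks are the \emph{outer checks}.

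Now read the data and hub qubits as fermionic modes through the JW mapping in this order. The ancillas remain qubits. Because of $\partial$, the data part of $S^X_{jh}$ for $j\le K$ is a product of at most $\Delta$ bonds:
\begin{equation}\label{eq:xcheck}
\prod_{k<K:\,(H_S)_{hk}=1}X_{(j,k)}X_{(j,k+1)} .
\end{equation}
By Eq.~\eqref{eq:bond}, every outer check is therefore an even monomial of bounded degree times a bounded Pauli operator on the ancillas.

Define the logical Majoranas by the JW formula on the logical qubits, $\bar\gamma_t=\bar Z_1\cdots\bar Z_{t-1}\bar X_t$ and $\bar\gamma'_t=\bar Z_1\cdots\bar Z_{t-1}\bar Y_t$, where $\bar Y_t=i\bar X_t\bar Z_t$. A long product of logical operators could leave a long trail on the ancillas. The second use of $\partial$ is to make this trail cancel.

\begin{lemma}\label{lem:tail}
We have $\bar\gamma_t=\gamma_t\otimes T_t$ and $\bar\gamma'_t=\gamma'_t\otimes T'_t$. The Pauli operators $T_t$ and $T'_t$ act only on the $2r$ ancillas in the row and the column of $t$. Moreover, $\prod_t\bar Z_t$ equals the parity of the data modes.
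\end{lemma}

\begin{proof}
The data parts of $\bar X_t$ and $\bar Z_t$ are $X_t$ and $Z_t$. Their ancilla parts lie in the column and the row of $t$, respectively. Since $\partial\mathbf 1=0$, we have $\sum_kf_k=(\mathbf 1,0)$. Thus the product of $\bar Z_{jk}$ over a whole row acts on no ancilla. This proves the last claim. It also shows that the ancilla part of $\bar Z_1\cdots\bar Z_{t-1}$ lies in the row of $t$.
\end{proof}

The ordinary distance of the block is not enough for us, since a monomial on two modes can contain a long JW string. Let $\mu$ be a monomial and $P$ a Pauli operator on the ancillas. Define the \emph{size} of $\mu\otimes P$ as the number of modes that occur in $\mu$ plus the weight of $P$.

\begin{lemma}\label{lem:outer}
If $\mu\otimes P$ commutes with the outer checks and has size $w<\delta K/(4\Delta+2)$, then it is a product of outer checks, up to a phase.
\end{lemma}

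\begin{proof}
Split the JW image into an $X$-part and a $Z$-part. JW strings do not contribute to the $X$-part, so it has weight at most $w$. It commutes with all $Z$-type checks, and in particular it avoids the hub qubits.

\emph{Step 1: the $X$-part is a product of checks.} In one block, describe it by a binary matrix $a$ on the grid and a binary matrix $b$ on the qubits $[g,h]$. Commutation with the $Z$-type checks reads $Ha=b\hat H$. Hence $af_k\in\ker H$ for each $k\le K$. This vector has weight at most $w<\delta K$, so it vanishes. The $X$-part therefore commutes with every $\bar Z_{jk}$, and it is a product of checks $S^X_{jh}$. If $y=(y_{jh})$ records which checks occur, then
\[
a=y\hat H,\qquad b=Hy .
\]

\emph{Step 2: these checks occupy few columns.} Since $\hat H$ has full row rank, $y$ and $a$ have the same nonzero rows. Each column of $y$ thus has weight at most $w<\delta K$. A nonzero column of $y$ then gives a nonzero column of $b=Hy$, so at most $w$ values of $h$ occur. By Eqs.~\eqref{eq:bond} and \eqref{eq:xcheck}, all modes and grid ancillas involved in the checks with a given $h$ lie in at most $2\Delta$ columns.

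\emph{Step 3: the remainder is a product of checks.} Multiply $\mu\otimes P$ by the checks of Step 1 in every block. The result has no $X$-part, so it is a product of operators $B_t$ and ancilla $Z$'s. It involves only modes and ancillas that occur in one of the factors. In each block, its grid matrix $a'$ therefore has at most $(2\Delta+1)w<\delta K/2$ nonzero columns.

Let $b'$ be its matrix on the qubits $[g,h]$. Commutation with the $X$-type checks reads $a'\hat H^{T}=H^{T}b'$. Hence $(a')^{T}c_j\in\ker\hat H$ for each $j\le K$. This vector has weight less than $\delta K/2$, so it vanishes. The remainder thus commutes with every $\bar X_{jk}$, and its part in the block is a product of checks $S^Z_{gk}$. Its factors on the hub qubits are themselves checks.
\end{proof}

\subsection{The simulation graph}

We now encode the data and hub modes with a GSE. Fix an integer $m$ and take $K=sm+1$ for an integer $s\ge1$. Build the graph $G$ as follows.
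\begin{enumerate}
\item Join the $K$ data modes of each row into a path.
\item Give the modes in positions $1,m+1,\dots,K$ of each row one further edge, called a \emph{rung}. There are $R=(s+1)N'/K\le2N'/m$ rungs.
\item Take the hub $W$ of Lemma~\ref{lem:hub} for this $R$, and let $w_1,w_2,\dots$ be the vertices along an Euler circuit. List the rungs in mode order and attach the $i$th to $w_i$. Each hub vertex receives at most six rungs, and consecutive rungs end on adjacent vertices.
\item All vertices of odd degree lie in the connected subgraph formed by $W$ and the rungs. Pair them by paths in this subgraph, and double each edge used an odd number of times.
\end{enumerate}
All degrees are now even. Data vertices have degree at most $4$ and hub vertices at most $36$. The number of GSE qubits is
\begin{equation}\label{eq:edges}
|E(G)|\le N'+2(6V+R)\le N'(1+28c_0/m).
\end{equation}

\begin{lemma}\label{lem:inner}
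(a) The cycle space of $G$ is spanned by cycles of length at most $\max(12,m+3)$.

(b) Let $C=300m/\lambda$. A Pauli operator of weight $w$ that commutes with the loop operators acts, up to a phase, as an even monomial on at most $Cw$ modes.
\end{lemma}

\begin{proof}
(a) Take any element of the cycle space. Remove its duplicate edges by adding cycles of length two. The $m$ row edges between consecutive rungs occur all together or not at all. If they occur, remove them by adding the cycle of length $m+3$ that they form with the two rungs and a hub edge. What remains has no row edges, and hence no rungs. It lies in $W$, where Lemma~\ref{lem:hub}(b) applies.

(b) Let the operator act as the even monomial $\mu$. Let $U$ be the set of modes $t$ for which $\gamma_t$ occurs in $\mu$, and let $U'$ be the corresponding set for $\gamma'_t$. Then $\mu$ anticommutes with $B_t$ exactly when $t$ lies in just one of $U$ and $U'$. It anticommutes with $A_{tu}$ exactly when the edge $tu$ leaves $U$. The representatives of these operators are local, so $U$ and $U'$ differ in at most $w$ modes, and at most $36w$ edges leave $U$.

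The total parity acts as the identity, and multiplying by it complements both $U$ and $U'$. We may therefore assume that $U$ contains at most half of the hub. By Lemma~\ref{lem:hub}(a), it then contains at most $36w/\lambda$ hub vertices.

From each data vertex, walk left along its row to the nearest rung and cross that rung. Each edge lies on at most $m$ of these routes, and at most $6m$ routes end at any hub vertex. A route that starts in $U$ either uses an edge leaving $U$ or ends in $U$. Hence
\[
|U\cup U'|\le36mw+(6m+1)\frac{36w}{\lambda}+w\le Cw .\qedhere
\]
\end{proof}

\section{Results}

In this section, constants in $O(\cdot)$ depend only on $\varepsilon$.

\subsection{Qubit count, distance and term weight}

\begin{theorem}\label{thm:code}
For every $\varepsilon\in(0,1]$ there are $c_\varepsilon>0$ and $N_\varepsilon$ such that the following holds for all $N\ge N_\varepsilon$ and $1\le d\le c_\varepsilon\sqrt N$. There is an LDPC encoding of $N$ modes on at most $(1+\varepsilon)N$ qubits with distance at least $d$, in which every term has a representative of weight $O(d+\log N)$. The bounds on check weight and on checks per qubit depend only on $\varepsilon$.
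\end{theorem}

\begin{proof}
\emph{Parameters.} Set $\eta=\varepsilon/16$ and $m=\lceil112c_0/\varepsilon\rceil$. Let $s$ be the least integer with $s\ge\log_2N$ for which $K=sm+1$ satisfies
\[
K\ge K_0,\qquad K\ge(4\Delta+2)Cd/\delta .
\]
Then $K=O(d+\log N)$. For $c_\varepsilon$ small enough and $N_\varepsilon$ large enough, $K^2\le\varepsilon N/4$. Take $\lceil(N+1)/K^2\rceil$ blocks, so that $N+1\le N'\le(1+\varepsilon/4)N$.

\emph{Qubits.} The physical qubits are the GSE qubits of $G$ and the ancillas. A block has $2Kr+2r^2\le4\eta K^2$ ancillas. By Eq.~\eqref{eq:edges}, the total is at most
\[
N'(1+28c_0/m+4\eta)\le(1+\varepsilon/4)(1+\varepsilon/2)N\le(1+\varepsilon)N .
\]

\emph{Checks.} There are two kinds. The first are the loop operators of all cycles of length at most $\max(12,m+3)$. The second are the outer checks, with each $B_t$ and each bond replaced by its local GSE representative. The graph has bounded degree and the matrices $H$ and $\hat H$ are sparse, so the checks are LDPC.

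By Lemma~\ref{lem:inner}(a), the first kind define the GSE code space. The second kind then select the states of the outer code with even total parity. The hub modes are empty in these states. By Lemma~\ref{lem:tail}, the code space is exactly the even sector of the $N'$ logical modes.

\emph{Distance.} Let a Pauli operator of weight $w<d$ commute with all checks, and let $P$ be its ancilla part. By Lemma~\ref{lem:inner}(b), it acts on the GSE code space as some $\mu\otimes P$ of size at most $Cw<\delta K/(4\Delta+2)$. This operator commutes with the outer checks. By Lemma~\ref{lem:outer}, it is a scalar on the code space.

\emph{Weight.} By Lemma~\ref{lem:tail}, a logical term equals the same monomial in the physical Majoranas times at most four tails. Group its Majoranas into at most two pairs. Up to a phase, each pair is the product of the edge operators along any walk between its two modes, times vertex operators at the ends where needed.

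Choose a walk that follows the first row to a rung, crosses the hub in at most $2\rho$ steps, and returns through a rung to the second row. Such a walk exists by Lemma~\ref{lem:robust} with $F=\emptyset$. Data vertices hold at most $2$ qubits and hub vertices at most $18$. The weight is therefore at most
\begin{equation}\label{eq:weight}
8K+36(2\rho+1)+8r=O(d+\log N),
\end{equation}
since $V\le2c_0N'$ gives $\rho=O(\log N)$.
\end{proof}

The LDPC property also gives a memory threshold. For such codes there is a constant $p_0>0$ such that, under local stochastic errors of fixed rate $p<p_0$, minimum-weight decoding of exact syndromes fails with probability $O(n(p/p_0)^{d/2})$ on $n$ qubits \cite{KP,Gottesman}. Taking $d$ to be a sufficiently large multiple of $\log N$ gives any desired inverse-polynomial failure probability, while the term weight stays $O(\log N)$.

\subsection{Parallel layers and circuit depth}

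If all paths are fixed in advance and then colored greedily, the resulting bound has an extra factor of $\log N$, because each path can conflict with others at every hub vertex. We instead choose the paths while building each layer, and we give priority to the busiest rows and columns.

\begin{theorem}\label{thm:layers}
In the encoding of Theorem~\ref{thm:code}, any set of terms with load $D$ can be partitioned in polynomial time into $O(D(d+\log N))$ layers, with representatives of weight $O(d+\log N)$. In particular, $O(N^3(d+\log N))$ layers suffice for Eq.~\eqref{eq:ham}.
\end{theorem}

\begin{proof}
A \emph{line} is a row or column of a block that passes through data modes. A row owns the GSE qubits of its data modes and its $r$ ancillas. A column owns its $r$ ancillas, and a hub vertex owns its GSE qubits. No qubit has two owners. The \emph{lines of a term} are the at most eight lines through its modes. The representatives built above act only on qubits owned by these lines and by the hub vertices on the chosen paths.

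Let $\deg L$ be the number of unscheduled terms that have $L$ as a line. Initially $\deg L\le KD$. Let $\kappa(\alpha)$ be the largest degree among the lines of a term $\alpha$. These numbers are held fixed while one layer is built.

\emph{Building one layer.} Start with $F=\emptyset$. Call a line \emph{blocked} if it is a line of a term already accepted into this layer, or if it is a row all of whose rungs end on bad vertices. Go through the unscheduled terms in order of nonincreasing $\kappa$, and accept a term if none of its lines is blocked.

Each row of an accepted term has a rung that ends on a good vertex. We can therefore route its pairs along hub paths of length at most $2\rho$ that avoid $F$. We then add the vertices of these paths to $F$. Different accepted terms share no line and no hub vertex, so they form a layer. Their weights obey Eq.~\eqref{eq:weight}.

\emph{Few lines are blocked.} After $i$ acceptances, $|F|\le2(2\rho+1)i$. Each row has $s+1$ rungs, and each hub vertex has at most six. By Lemma~\ref{lem:robust}, the number of blocked lines is at most
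\[
8i+\frac{6}{s+1}\cdot\frac8\lambda\cdot2(2\rho+1)\,i\le C_1i
\]
for a constant integer $C_1$, because $s\ge\log_2N$ and $\rho=O(\log N)$.

Blocked lines stay blocked during the layer. List them in the order in which they become blocked, and assign the $q$th to the $\lceil q/C_1\rceil$th accepted term. Each accepted term receives at most $C_1$ lines. No line is blocked before the term it is assigned to has been accepted.

\emph{Progress.} Let $\varphi(x)=2^x/x$, which is nondecreasing on the positive integers. Immediately after a term $\alpha$ has been processed, one of its lines $L$ is blocked, whether or not $\alpha$ was accepted. Charge $\varphi(\kappa(\alpha))$ to $L$.

Let $\beta$ be the accepted term to which $L$ is assigned. It was processed no later than $\alpha$, so $\deg L\le\kappa(\alpha)\le\kappa(\beta)$. At most $\deg L$ terms are charged to $L$. Its total charge is thus at most $\kappa(\beta)\varphi(\kappa(\beta))=2^{\kappa(\beta)}$.

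Now consider the potential $\Phi=\sum_{L:\deg L\ge1}2^{\deg L}$. Summing the charges gives
\[
\Phi=\sum_\alpha\ \sum_{L\text{ a line of }\alpha}\varphi(\deg L)
\le8\sum_\alpha\varphi(\kappa(\alpha))
\le8C_1\sum_{\beta\text{ accepted}}2^{\kappa(\beta)} .
\]
Each accepted $\beta$ has a line of degree $\kappa(\beta)$, and these lines are distinct. Removing the layer lowers the contribution of that line by at least $2^{\kappa(\beta)-1}$. Each layer therefore multiplies $\Phi$ by at most $1-1/(16C_1)$.

Initially $\Phi\le2N'\,2^{KD}$, and $\Phi\ge2$ as long as any term remains. The number of layers is thus $O(KD+\log N)=O(D(d+\log N))$. The procedure needs only sorting and breadth-first search.
\end{proof}

With all-to-all gates, a rotation generated by a weight-$w$ Pauli operator can be applied in depth $O(\log w)$ using a CNOT tree on its support. A first-order Trotter step for Eq.~\eqref{eq:ham} then has depth $O(N^3\,w\log w)$ with $w=d+\log N$. At $d=O(\log N)$ this is $O(N^3\log N\log\log N)$.

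\subsection{Matching lower bounds}

\begin{theorem}\label{thm:lower}
Suppose that $M\ge2$ and that all $V_{ijkl}$ in Eq.~\eqref{eq:ham} are nonzero. Take any encoding on $n$ qubits with distance at least $d$, and any choice of representatives. Then the $M^4$ mixed-spin quartic terms have average weight at least $\max(d,\log_3M)$. Every partition of the terms into layers has at least
\[
\frac{M^4\max(d,\log_3M)}{n}
\]
layers.
\end{theorem}

\begin{proof}
Expanding Eq.~\eqref{eq:ham}, the term $\gamma_{\uparrow i}\gamma'_{\uparrow j}\gamma_{\downarrow k}\gamma'_{\downarrow l}$ has coefficient $-V_{ijkl}/2\neq0$. Fix $i,j,k$ and vary $l$. The resulting $M$ terms anticommute in pairs, and so do their representatives. None is a scalar on the code space, so their weights satisfy $w_l\ge d$.

The logarithmic bound is that of Ref.~\cite{JKMN}, and we recall a short proof. Choose $X$, $Y$ or $Z$ independently and uniformly on each qubit. The $l$th representative agrees with this choice on its whole support with probability $3^{-w_l}$. Two operators that both agree would commute, so these events are disjoint. Hence $\sum_l3^{-w_l}\le1$, and by convexity the mean of the $w_l$ is at least $\log_3M$.

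Averaging over $i,j,k$ gives the first claim. The second follows because the weights within one layer sum to at most $n$.
\end{proof}

For $n=O(N)$, Theorems~\ref{thm:code} and \ref{thm:layers} meet these bounds up to constants. They therefore also give the optimal order, $\Theta(N^3(d+\log N)^2)$, for the depth estimate used in Ref.~\cite{Brown}, which is the number of layers times the average weight. The lower bound applies to disjoint layers in a fixed encoding. It does not limit circuits that change the encoding as they run \cite{Maskara,Constantinides} or that use further structure of the integrals.

\subsection{Comparison with other encodings}

Table~\ref{tab} summarizes the scaling for dense Hamiltonians. It includes a natural baseline: cut a ternary tree into subtrees of about $d$ qubits, and store each subtree in a block of an asymptotically good quantum LDPC code \cite{PK}. A root-to-leaf path crosses about $\log N/\log d$ blocks, which gives the listed weight.

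At $d\approx\log N$, that weight is of order $\log^2N/\log\log N$, compared with $\log N$ here. When $d$ is a power of $N$, the two weights have the same order. In either case, each term that touches the root of the tree occupies at least $d$ of the $O(d)$ qubits of the root block. Only $O(1)$ such terms fit in a layer, whereas our layers hold $\Omega(N/(d+\log N))$ terms on average.

\begin{table}[ht]
\centering\small
\begin{tabular}{lcccc}
\toprule
Encoding & Qubits & Distance & Check weight & Term weight\\
\midrule
Jordan--Wigner & $N$ & $1$ & -- & $\Theta(N)$\\
Ternary tree \cite{JKMN} & $N$ & $1$ & -- & $\Theta(\log N)$\\
Complete-graph GSE \cite{Brown} & $\Theta(N^2)$ & not established & $O(\log N)$ & $O(\log N)$\\
Multi-edge ring \cite{Brown} & $dN$ & $\le4$ (Prop.~\ref{prop:ring}) & $6$, plus a ring loop & $O(d+N)$\\
Lattice codes \cite{LM,Algaba,Wei} & $\Theta(d^2N)$ & $d$ & $O(1)$ & $N^{\Omega(1)}$\\
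Tree on good LDPC blocks & $O(N)$ & $d$ & $O(1)$ & $O(d\lceil\log N/\log d\rceil)$\\
This work & $(1+\varepsilon)N$ & $\ge d$ & $O(1)$ & $O(d+\log N)$\\
\bottomrule
\end{tabular}
\caption{Encodings of $N$ modes with all-to-all interactions. The complete-graph GSE uses ternary-tree local Majoranas. The last row requires $d\le c_\varepsilon\sqrt N$.}
\label{tab}
\end{table}

\section{Conclusion}

We have shown that a molecular encoding can have nearly the qubit count of Jordan--Wigner, bounded checks and a growing distance, together with optimal term weight and optimal parallelism up to constants. Up to logarithmic distance, error correction increases the order of neither the weight nor the number of layers beyond what any encoding on $O(N)$ qubits requires. The costs of distance and of fermionic statistics add because they are paid in different places. A term pays $O(d)$ on the rows and columns of its own modes, and $O(\log N)$ once in the hub.

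The construction has limits. Its constants are far too large for present devices, and its checks need long-range connections. The distance is a code distance, so the CNOT-tree rotations are not fault tolerant by themselves. We also do not know whether the same parallelism is possible with bounded checks when $d$ is much larger than $\sqrt N$. Smaller hubs with short loops and fault-tolerant implementations of the layers are natural next steps.

\end{document}
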